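\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[breaklinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{utheorem}{Theorem}
\renewcommand{\theutheorem}{\Alph{utheorem}}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{rem}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\B}{\mathbf{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bi}{\mathbf{i}}
\newcommand{\bj}{\mathbf{j}}
\newcommand{\bk}{\mathbf{k}}
\newcommand{\rev}{\mathrm{rev}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\sh}{sh}
\DeclareMathOperator{\dep}{dep}
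\DeclareMathOperator{\lc}{lc}
\DeclareMathOperator{\soc}{soc}
\DeclareMathOperator{\diag}{diag}

\begin{document}
\title[The inverse eigenvalue problem for SSR matrices]{Convexity and the inverse eigenvalue problem for strictly sign regular matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Gantmacher and Krein proved that the eigenvalues of a strictly sign regular (SSR) matrix are real, have distinct moduli, and have signs dictated by the sign pattern. We study the converse problem for all sizes and sign patterns. We give explicit coordinates, among them the logarithms of the moduli of the eigenvalues, in which the $n\times n$ SSR matrices with a given sign pattern form an open convex set. Thus the possible spectra form a logarithmically convex set, the SSR matrices with a given spectrum form an open ball, and every square SSR matrix is similar to a symmetric one. The conditions of Gantmacher--Krein turn out to be sufficient for exactly four sign patterns. The main tool is a Laurent positivity theorem for every sign pattern, which we prove using quiver Hecke algebras. We also give an algorithm that produces every SSR matrix with a prescribed spectrum exactly once.
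\end{abstract}

\subjclass[2020]{15B48, 15A29, 15A18, 17B37}
\keywords{Strictly sign regular matrices, inverse eigenvalue problem, convexity, Laurent positivity, dual canonical basis}
\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Fix an integer $n\geq2$ and a \textit{sign pattern} $\epsilon=(\epsilon_1,\ldots,\epsilon_n)\in\{\pm1\}^n$, and put $\epsilon_0:=1$. A real $n\times n$ matrix is \textit{strictly sign regular} with this pattern, or SSR$(\epsilon)$, if each of its $k\times k$ minors has sign $\epsilon_k$, for every $k$. The pattern $(1,\ldots,1)$ gives the \textit{totally positive} (TP) matrices. We write
\[
s_i:=\epsilon_{i-1}\epsilon_i\quad(1\leq i\leq n),\qquad \sigma_k:=s_ks_{k+1}=\epsilon_{k-1}\epsilon_{k+1}\quad(1\leq k<n).
\]

Two results are at the base of the theory of these matrices: the variation diminishing property, and the spectral theorem of Gantmacher--Krein \cite{GK} (see also \cite{Ando}). The latter says that the eigenvalues of an SSR$(\epsilon)$ matrix are real and satisfy
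\begin{equation}\label{GKcond}
s_1\lambda_1>s_2\lambda_2>\cdots>s_n\lambda_n>0.
\end{equation}
For TP matrices there is no other restriction, by a theorem of Barrett--Johnson \cite{BJ}. Holtz \cite{Holtz} realized all such lists with alternating signs by non-strictly sign regular matrices. Some other special patterns have been studied from different angles \cite{AG,KD}. For a general pattern, even an algorithm that outputs one SSR$(\epsilon)$ matrix is recent: it was obtained by Choudhury--Yadav \cite{CY}, who build the matrix one line at a time.

Their construction does not control the eigenvalues, and this leaves two questions: (i)~Which lists \eqref{GKcond} are spectra of SSR$(\epsilon)$ matrices? (ii)~How does one construct all SSR$(\epsilon)$ matrices with a given spectrum? We know of no earlier answer for the patterns with non-constant $\sigma$. Our main result reduces both questions, for every pattern, to a single convex set. Let $\Omega(\epsilon)\subset\R^n$ be the set of vectors $(\log|\lambda_1|,\ldots,\log|\lambda_n|)$ arising from SSR$(\epsilon)$ matrices. Recall that $A$ is \textit{centrosymmetric} if $a_{ij}=a_{n+1-i,n+1-j}$ for all $i,j$.

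\begin{utheorem}\label{A}
For every $n$ and $\epsilon$, the map $\Theta$ defined in \eqref{Theta} is a homeomorphism from the set of SSR$(\epsilon)$ matrices onto an open convex subset of $\R^{n^2}$. Its first $n$ coordinates are $\log|\lambda_1|,\ldots,\log|\lambda_n|$. Moreover:
\begin{itemize}
\item[(i)] $\Omega(\epsilon)$ is open and convex, and is stable under adding vectors with non-increasing coordinates.
\item[(ii)] The set of SSR$(\epsilon)$ matrices with a given spectrum is either empty or homeomorphic to $\R^{n(n-1)}$.
\item[(iii)] Every SSR$(\epsilon)$ matrix is similar to a symmetric and centrosymmetric SSR$(\epsilon)$ matrix.
\end{itemize}
\end{utheorem}

The convex set is explicit. A point belongs to it if and only if a certain polynomial iteration stays bounded, and this can be decided by solving $n-1$ linear systems. The situation contrasts with that of entrywise non-negative matrices, where a realizable real spectrum need not have a symmetric realization \cite{JLL}. We prove Theorem~\ref{A} in Section~\ref{Sconvex}.

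Convexity comes from a positivity phenomenon, whose simplest form is the next theorem. Put $C_k:=\{1,\ldots,k\}$ if $\sigma_k=1$, and $C_k:=\{n-k+1,\ldots,n\}$ if $\sigma_k=-1$. A $k\times k$ minor with consecutive rows and consecutive columns is a \textit{top minor} if it uses the first row. It is a \textit{side minor} if it does not, and its columns are $C_k$. We call these $n^2$ minors the \textit{test minors}. The \textit{signed} version of a $k\times k$ minor is its product with $\epsilon_k$.

\begin{utheorem}\label{B}
For every $n$ and $\epsilon$, each signed minor of a generic $n\times n$ matrix is a Laurent polynomial with non-negative integer coefficients in the $n^2$ signed test minors.
\end{utheorem}

For TP matrices the test minors are those of Gasca--Pe\~na \cite{GP}, and Theorem~\ref{B} is a known consequence of planar networks; see Fomin--Zelevinsky \cite{FZ}. Our proof for general $\epsilon$, in Sections~\ref{Smodules} and~\ref{SLaurent}, is homological. It applies also to the elements of the dual canonical basis of the unitriangular group, and this is what Theorem~\ref{A} needs.

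Theorem~\ref{A} leads to concrete inequalities, which we derive in Section~\ref{Sexplicit}.

\begin{utheorem}\label{C}
Suppose $\lambda_1,\ldots,\lambda_n$ satisfy \eqref{GKcond}, and put $r_k:=|\lambda_{k+1}/\lambda_k|$.
\begin{itemize}
\item[(i)] For $\epsilon=(1,\ldots,1,-1)$, this list is the spectrum of an SSR$(\epsilon)$ matrix if and only if
\begin{equation}\label{oneswitch}
\sum_{i=1}^n\frac{1}{\lambda_i\prod_{j\neq i}|\lambda_i-\lambda_j|}<0.
\end{equation}
\item[(ii)] For any $\epsilon$, the spectrum of an SSR$(\epsilon)$ matrix satisfies $(1+r_k)(1+r_{k+1})<2$ whenever $\sigma_k\neq\sigma_{k+1}$.
\item[(iii)] The conditions \eqref{GKcond} are sufficient exactly for the four patterns with constant $\sigma$.
\end{itemize}
\end{utheorem}

For instance, no SSR matrix has the eigenvalues $4,2,-1$.

\begin{rem}
For a general pattern, our answer to question (i) is a convex feasibility problem in $n(n-1)$ variables. We do not eliminate these variables, and we make no claim about bit complexity.
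\end{rem}

We end this section by naming the ideas that we borrow. Deducing Laurent positivity from the simplicity of products of modules is an argument of Hernandez--Leclerc \cite{HL}. Our products are in general not simple. The conditions that replace simplicity were suggested by the perverse equivalences of Chuang--Rouquier \cite{CR} and by perverse coherent sheaves \cite{AB}. Proposition~\ref{triples} is in the spirit of the positive configurations of flags of Lusztig \cite{LuTP} and Fock--Goncharov \cite{FG}. The step from positive coefficients to convexity is modelled on Kingman's theorem on the spectral radius \cite{Kingman}.

\section{Test minors and triangular factors}\label{Stest}

In this section we express the triangular factors of a matrix through its test minors. We first fix notation.

\begin{defn}
The following is used throughout.
\begin{itemize}
\item[(i)] $[a,b]:=\{a,\ldots,b\}$ and $[k]:=[1,k]$. The submatrix of $A$ with rows $I$ and columns $K$ is $A_{I\times K}$.
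\item[(ii)] $P$ is the matrix with ones on the anti-diagonal and zeros elsewhere. Further, $J:=\diag(1,-1,1,\ldots)$ and $\Sigma:=\diag(s_1,\ldots,s_n)$.
\item[(iii)] $S:=\{k:\sigma_k=-1\}$ and $\cI:=\{(k,c):k,c\geq1,\ k+c\leq n\}$.
\item[(iv)] $N$ is the group of real lower unitriangular $n\times n$ matrices, and $\iota(h):=Jh^{-1}J$ is an anti-automorphism of $N$. For $(k,c)\in\cI$ put $\Delta_{k,c}(h):=\det h_{[c+1,c+k]\times[k]}$. Let $N_+\subset N$ be the set where all $\Delta_{k,c}$ are positive.
\item[(v)] If $A=hB$ with $h\in N$ and $B$ invertible upper triangular, we write $h=[A]_-$. The \textit{twist} of $z\in N$ is $\eta(z):=[z^TP]_-$. It is defined when the \textit{corner minors} $\Delta_{k,n-k}(z)$ are non-zero.
\end{itemize}
\end{defn}

We use the following classical facts without further comment; see \cite{Ando,BFZ,FZ}. If $h\in N_+$, then every minor that does not vanish identically on $N$ is positive at $h$. The set $N_+$ is stable under products, under $\iota$, under conjugation by positive diagonal matrices, and under passing to contiguous principal submatrices. The twist is a bijection of $N_+$. A matrix is TP if and only if it equals $LDU$ with $L,U^T\in N_+$ and $D$ positive diagonal, and the same holds with $UDL$.

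Note also that
\begin{equation}\label{ratio}
\Delta_{k,c}([A]_-)=\det A_{[c+1,c+k]\times[k]}\big/\det A_{[k]\times[k]}.
\end{equation}
Hence $[A]_-$ and $[AP]_-$ lie in $N_+$ whenever $A$ is SSR.

\begin{lemma}\label{test}
A matrix whose signed test minors are positive is SSR$(\epsilon)$.
\end{lemma}
\begin{proof}
Let $m_k(i,j)$ be the signed contiguous $k\times k$ minor with top left corner $(i,j)$, and let $m_0:=1$. The Desnanot--Jacobi identity reads
\[
m_k(i,j)\,m_k(i+1,j+1)-m_k(i,j+1)\,m_k(i+1,j)=\sigma_k\,m_{k+1}(i,j)\,m_{k-1}(i+1,j+1).
\]
We show that $m_k(i+1,j)>0$ by induction on $i$, and for fixed $i$ by induction on $k$. If $\sigma_k=1$, the identity carries positivity from $m_k(i+1,j)$ to $m_k(i+1,j+1)$, and the leftmost of these minors is a side minor. If $\sigma_k=-1$, it carries positivity in the other direction, and the rightmost is a side minor. So all signed contiguous minors are positive. This implies that the matrix is SSR$(\epsilon)$, by the Fekete--Karlin criterion \cite{Karlin}.
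\end{proof}

The next lemma introduces the map on which everything else rests. Observe that $\Sigma\gamma\Sigma$ depends only on $\gamma$ and $\sigma$.

\begin{lemma}\label{Hlemma}
Let $\gamma\in N$ and $x\in(\R\setminus\{0\})^{\cI}$. There is a unique $h=H_\sigma(x,\gamma)\in N$ such that
\[
\Delta_{k,c}(h)=x_{k,c}\quad(k\notin S),\qquad \Delta_{k,c}(h\Sigma\gamma\Sigma)=x_{k,c}\quad(k\in S).
\]
It has the following properties.
\begin{itemize}
\item[(i)] Its entries are polynomials in the entries of $\gamma$ and in the $x_{k,c}^{\pm1}$.
\item[(ii)] The construction commutes with taking leading $m\times m$ blocks. If $x$ and the first $m-1$ rows of $\gamma$ are fixed, then row $m$ of $h$ is an affine function of row $m$ of $\gamma$.
\item[(iii)] For $\gamma\in N_+$, the map $x\mapsto H_\sigma(x,\gamma)$ is a bijection from $(0,\infty)^{\cI}$ onto the set of $h\in N_+$ with $h\Sigma\gamma\Sigma\in N_+$.
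\end{itemize}
\end{lemma}
\begin{proof}
Put $f=h^{-1}$. Let $G_k=I$ for $k\notin S$, and $G_k=\Sigma\gamma^{-1}\Sigma$ for $k\in S$. By Jacobi's formula for the minors of an inverse, the equations say that
\[
\det(G_kf)_{[k+1,k+c]\times[c]}=(-1)^{kc}x_{k,c}.
\]
Order them by $c$ and then by $k$. Equation $(k,c)$ involves only one entry of $f$ not met earlier, namely $f_{k+c,c}$. It is affine in this entry, with coefficient $\pm x_{k,c-1}$, where $x_{k,0}:=1$. This proves existence, uniqueness and (i). The equations with $k+c\leq m$ involve only leading $m\times m$ blocks, and those with $k+c=m$ are jointly affine in the $m$th rows of $f$ and $G_k$. This gives (ii).

For (iii), let $x$ be positive. Write $\gamma=\eta(U^T)$ with $U^T\in N_+$, and put $A=h\Sigma U$. Then $[A]_-=h$ and $[AP]_-=h\Sigma\gamma\Sigma$. The signed top minors of $A$ are the top minors of $U$, so they are positive. By \eqref{ratio}, each side minor is $x_{k,c}$ times the top minor in the same columns. Thus $A$ is SSR by Lemma~\ref{test}, and so $h,h\Sigma\gamma\Sigma\in N_+$. Bijectivity follows from uniqueness.
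\end{proof}

Let $Z=(z_{ij})$ be a generic matrix, with Gauss decomposition $Z=LDU$, where $L,U^T\in N$ and $D=\diag(d_1,\ldots,d_n)$. Put
\begin{equation}\label{coords}
x_{k,c}:=\frac{\det Z_{[c+1,c+k]\times C_k}}{\det Z_{[k]\times C_k}},\qquad \gamma:=(\Sigma D)\,\eta(U^T)\,(\Sigma D)^{-1}.
\end{equation}
Then $[ZP]_-=L\Sigma\gamma\Sigma$, and therefore $L=H_\sigma(x,\gamma)$. In particular $(x,D,U)$ are birational coordinates on the space of matrices. If $Z$ is SSR$(\epsilon)$, then $x$ and the diagonal of $\Sigma D$ are positive, and $U^T\in N_+$.

We shall need the following known properties of the dual canonical basis $\B$ of the polynomial ring $\R[N]$.

\begin{theorem}[Lusztig \cite{LuBook,LuTP}; Caldero \cite{Caldero}, Kimura \cite{Kimura}; Kimura--Oya \cite{KO}]\label{basis}\hfill
\begin{itemize}
\item[(i)] $\B$ contains $1$ and the entries below the diagonal. Its elements are homogeneous under conjugation by diagonal matrices, and are positive on $N_+$. It is permuted by $\iota$ and by $h\mapsto Ph^TP$. For $b,b'\in\B$, the expansions of $bb'$ in $\B$ and of $b(hh')$ in $\B\otimes\B$ have non-negative integer coefficients.
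\item[(ii)] All monomials in the $\Delta_{k,c}$ lie in $\B$, and $\B$ is stable under multiplication by corner minors. Hence the set $\widetilde\B$ of products of elements of $\B$ with Laurent monomials in the corner minors is a basis of the corresponding localization of $\R[N]$.
\item[(iii)] The map $b\mapsto b\circ\eta$ permutes $\widetilde\B$.
\end{itemize}
\end{theorem}

\section{A sign rule for modules over quiver Hecke algebras}\label{Smodules}

This section contains the representation theory behind Theorem~\ref{B}. We begin with a general lemma on signs in a Grothendieck group. All modules are finite-dimensional, unless stated otherwise.

\begin{defn}\label{adm}
Let $p$ be an integer-valued function on the simple modules of a finite-dimensional complex algebra. A module $X$ is called
\begin{itemize}
\item[(i)] \textit{admissible of level $e$} if $p\leq e$ on its composition factors, and $\Ext^j(T,X)=0$ for all simple $T$ and all $j<e-p(T)$;
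\item[(ii)] \textit{strict} if, in addition, $\Ext^{e-p(T)}(T,X)=0$ whenever $p(T)<e$;
\item[(iii)] \textit{minimal} if it is strict and exactly one of its composition factors, counted with multiplicity, has $p=e$.
\end{itemize}
\end{defn}

\begin{lemma}\label{signrule}
Let $X$ be admissible of level $e$, and let $Y_1,\ldots,Y_m$ be minimal of levels $e_1,\ldots,e_m$, with distinct classes in the Grothendieck group. If $[X]=\sum_i a_i[Y_i]$ with $a_i\in\R$, then each $(-1)^{e-e_i}a_i$ is a non-negative integer.
\end{lemma}
\begin{proof}
Fix a simple module $T$. We build a complex $\cdots\to Q_1\to Q_0\to0$ of projective modules, starting with the projective cover $Q_0$ of $T$. Let $K_i$ be the kernel of $Q_i\to Q_{i-1}$. Let $K_i'$ be the smallest submodule of $K_i$ such that $p\leq p(T)+i$ on the composition factors of $K_i/K_i'$, and let $Q_{i+1}$ be the projective cover of $K_i'$. Then:
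\begin{itemize}
\item[(a)] $p\geq p(T)+i$ on the simple quotients of $Q_i$;
\item[(b)] $p\leq p(T)+i$ on the composition factors of the homology $\mathrm{H}_i(Q)$.
\end{itemize}
By (a) the complex is finite. The function $\chi_T(M):=\sum_i(-1)^i\dim\Hom(Q_i,M)$ is additive, and $\chi_T(T')=\delta_{T,T'}$ for simple $T'$ with $p(T')\leq p(T)$. Hence the $\chi_T$ separate the elements of the Grothendieck group.

Put $t=e-p(T)$. By (a), $\Hom(Q_i,X)=0$ for $i>t$. Consider the spectral sequence
\[
\Ext^j(\mathrm{H}_i(Q),X)\Longrightarrow \mathrm{H}^{i+j}(\Hom(Q,X)).
\]
By (b) its terms vanish for $i+j<t$. Thus $\Hom(Q,X)$ has cohomology only in degree $t$, and
\begin{equation}\label{chi}
(-1)^{e-p(T)}\chi_T(X)\in\Z_{\geq0}.
\end{equation}

Now let $Y$ be minimal of some level $e'$, with distinguished composition factor $T_Y$. We claim that $\chi_T(Y)=\delta_{T,T_Y}$. This is clear if $t':=e'-p(T)\leq0$, so let $t'>0$. Simple submodules of $Y$ have $p=e'$, hence $\soc Y=T_Y$. By (a), every map $Q_{t'}\to Y/\soc Y$ is zero. So every map $Q_{t'}\to Y$ lands in the socle and kills the radical of $Q_{t'}$, which contains $K_{t'}$.

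Replace the terms of $Q$ in degrees above $t'$ by a projective resolution of $K_{t'}$. By what we have just shown, this does not change the cohomology of $\Hom(Q,Y)$ in degrees at most $t'$. The new complex has homology $\mathrm{H}_i(Q)$ for $i<t'$, and no other homology. By (b) and strictness, $\Ext^j(\mathrm{H}_i(Q),Y)=0$ for $i<t'$ and $i+j\leq t'$. Hence the original complex $\Hom(Q,Y)$ is exact, which proves the claim.

It follows that $T_Y$ determines $[Y]$. So the $T_{Y_i}$ are distinct, and $a_i=\chi_{T_{Y_i}}(X)$. Now use \eqref{chi}.
\end{proof}

We next recall how polynomials in the entries of a matrix arise as classes of modules. Let $R(\beta)$ be the quiver Hecke algebras of type $A_{2n-1}$ over $\mathbb{C}$, with the vertices labelled $1-n,\ldots,n-1$ in order. Here $\beta$ is a multiset of vertices. We forget gradings, and consider modules on which the polynomial generators act nilpotently. A \textit{word} of a module $M$ is a sequence $\bi$ of vertices whose idempotent satisfies $e(\bi)M\neq0$. The functor $E_i$ keeps the words ending in $i$ and deletes this last letter. We write $M\circ M'$ for the convolution product.

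Let $\cC$ be the category of modules with no word beginning with a non-zero letter. It is the increasing union of the module categories $\cC_\ell$ of the finite-dimensional cyclotomic quotients $R^{\ell\varpi_0}(\beta)$, $\ell\geq1$. Let $\mathcal U$ be the group of upper unitriangular $2n\times2n$ matrices.

\begin{theorem}[{\cite{KL,Rouquier,VV} for (i); \cite[Sections 4--5]{KK} and \cite{Kashiwara} for (ii)}]\label{KLR}\hfill
\begin{itemize}
\item[(i)] Convolution is exact, and the words of $M\circ M'$, with multiplicities, are the shuffles of those of $M$ and $M'$. The Grothendieck ring of all modules is $\Z[\mathcal U]$. Simple modules correspond to the dual canonical basis, restriction to the coproduct $f(u)\mapsto f(uu')$, and $E_i$ to the right derivative along the $i$th Chevalley generator. The classes of the simple modules killed by a given set of the $E_i$ span the common kernel of these derivatives. The same holds for first letters and left derivatives.
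\item[(ii)] On $\cC_\ell$, the functor $E_i$ has an exact two-sided adjoint $F_i$, and the two induce an action of $\mathfrak{sl}_2$ on the Grothendieck group. Let $i\neq0$, let the words of $M$ have length $m$, and let $R(i)$ be the polynomial ring attached to the vertex $i$. Then $F_iM$ is the cokernel of the injective homomorphism
\[
r_M:R(i)\circ M\to M\circ R(i),\qquad 1\otimes v\mapsto\tau_1\cdots\tau_m(v\otimes1),
\]
where the $\tau_j$ are the crossing generators. In particular, $F_i$ does not depend on $\ell$.
\end{itemize}
\end{theorem}

From now on all modules lie in $\cC$, which is stable under convolution, and we use $E_i,F_i$ only for $i\neq0$. There are exact sequences
\begin{gather}
0\to M\circ E_iM'\to E_i(M\circ M')\to E_iM\circ M'\to0,\label{LE}\\
0\to F_iM\circ M'\to F_i(M\circ M')\to M\circ F_iM'\to0.\label{LF}
\end{gather}
The first is the Mackey filtration \cite{KL}. The second holds because $r_{M\circ M'}$ is the composite of the injections $R(i)\circ M\circ M'\to M\circ R(i)\circ M'\to M\circ M'\circ R(i)$ induced by $r_M$ and $r_{M'}$.

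For $u=\left(\begin{smallmatrix}u_1&u_2\\0&u_3\end{smallmatrix}\right)\in\mathcal U$ with $n\times n$ blocks, put $Z=JPu_1^{-1}u_2$. By Theorem~\ref{KLR}(i), the Grothendieck ring of $\cC$ consists of the functions invariant under left multiplication by block diagonal elements of $\mathcal U$. This ring is $\Z[z_{ij}]$. Right multiplication by $\diag(v,U)$ sends $Z$ to $LZU$ with $L=JPv^{-1}PJ$. Hence, for $1\leq k<n$, the functors $E_{-k}$ and $E_k$ induce
\[
\sum_jz_{kj}\frac{\partial}{\partial z_{k+1,j}}\qquad\text{and}\qquad\sum_iz_{ik}\frac{\partial}{\partial z_{i,k+1}}.
\]
These are the raising operators of the \textit{row action} and the \textit{column action} of $\mathfrak{gl}_n$. The functors $F_{-k}$ and $F_k$ induce the corresponding lowering operators, since in an $\mathfrak{sl}_2$-triple the third operator is determined by the other two.

An $R(\beta)$-module has a \textit{weight} in $\Z^n$ for each action, namely the multidegree of its class in the rows, or in the columns. It is \textit{highest} for an action if all the $E_i$ of that action kill it, and \textit{lowest} if all the $F_i$ do. Both properties can be read off from its class. We write $E_\bi$ and $F_\bi$ for composites of functors of one action, and $\mu^\rev$ for the vector $\mu$ read backwards. The dominance order is denoted by $\leq$, and the simple roots of $\mathfrak{gl}_n$ by $\alpha_k$. By the Cauchy decomposition $\mathbb{C}[z_{ij}]=\bigoplus_\mu V_\mu\otimes V_\mu$, the two actions have the same isotypic components. We say that the partition $\mu$ \textit{occurs} in a polynomial if the component of type $\mu$ is non-zero.

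\begin{lemma}\label{shape}
If $T$ is simple, there is a largest partition occurring in $[T]$. We call it the shape of $T$ and denote it by $\sh T$. The following hold for either action.
\begin{itemize}
\item[(i)] Some $E_\bi T\neq0$ is highest of weight $\sh T$, and some $F_\bi T\neq0$ is lowest of weight $(\sh T)^\rev$.
\item[(ii)] The shape of a composition factor of $M$ is at most some partition occurring in $[M]$. If $M$ is highest of weight $\mu$, or lowest of weight $\mu^\rev$, then all its factors have shape $\mu$.
\item[(iii)] Let all factors of $M$ have shape $\mu$, and let $G$ be any composite of row and column functors. Then all factors of $GM$ have shape at most $\mu$, and its simple submodules and simple quotients have shape $\mu$.
\item[(iv)] Let all factors of $M$ have shape at most $\mu$. If its simple submodules have shape $\mu$, then $M$ embeds in a direct sum of modules $F_\bi K$, where $K=E_{\bi^\rev}M$ is highest of weight $\mu$. It also embeds in a direct sum of modules $E_\bi K$ with $K$ lowest of weight $\mu^\rev$. If instead its simple quotients have shape $\mu$, then $M$ is a quotient of a sum of either kind.
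\end{itemize}
\end{lemma}
\begin{proof}
Take a longest sequence $\bi$ with $K:=E_\bi T\neq0$. Then $K$ is highest of some weight $\mu$, so $\mu$ occurs in $[T]$. By adjunction $T$ embeds in $F_{\bi^\rev}K$, whose class lies in $V_\mu\otimes V_\mu$. If $\nu$ occurs in $[T]$, then some $E_\bj T\neq0$ has weight $\nu$. By exactness $E_\bj F_{\bi^\rev}K\neq0$, and so $\nu\leq\mu$. The argument for lowest modules is symmetric. This proves the first assertion and (i). Part (ii) follows from (i) by exactness.

The first claim in (iii) follows from (ii). If $T$ is a simple submodule or quotient of $GM$, then adjunction gives a non-zero map between $M$ and $G'T$, where $G'$ is the adjoint composite. So $G'T$ has a factor of shape $\mu$, whence $\sh T\geq\mu$.

For (iv), take the sum of the units $M\to F_\bi E_{\bi^\rev}M$ over all $\bi$ for which $E_{\bi^\rev}M$ has weight $\mu$. By (i), naturality and exactness, this map is non-zero on each simple submodule. So it is injective. The remaining statements are proved in the same way, using the other unit and the two counits.
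\end{proof}

For a polynomial $f$ in $Z$, let $\lc_\mu f$ be the coefficient of $d^\mu=\prod_i d_i^{\mu_i}$ in $f(LDU)$. It is a polynomial in $L$ and $U$. If all partitions occurring in $f$ are at most $\mu$, then $f(LDU)$ involves only monomials $d^\nu$ with $\nu\leq\mu$. Hence these leading coefficients are multiplicative.

\begin{lemma}\label{leading}
If $T$ is simple of shape $\mu$, then $\lc_\mu[T]=b(L)b'(U^T)$ for some $b,b'\in\B$. Conversely, let $b\in\B$. If $d^\mu b(L)$, respectively $d^\mu b(U^T)$, is a polynomial in $Z$, then it is the class of a simple column-highest, respectively row-highest, module of shape $\mu$.
\end{lemma}
\begin{proof}
Let $\mathrm{Res}$ be the restriction to $R(\beta_1)\otimes R(\beta_2)$, where $\beta_1$ has both weights equal to $\mu$ and $\beta_2$ does not contain the vertex $0$. Since $\mu$ occurs in $[T]$, we have $\mathrm{Res}\,T\neq0$. Choose a simple submodule $K\boxtimes K'$ of it. By maximality of $\mu$, the module $K$ is highest for both actions, so none of its words ends in a non-zero letter. By the shuffle rule, $\mathrm{Res}(K\circ K')=K\boxtimes K'$. As $T$ is a quotient of $K\circ K'$, we get $\mathrm{Res}\,T=K\boxtimes K'$.

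The class $[K]$ is a multiple of $d^\mu$, which is a product of leading principal minors of $Z$, and these are minors of $u$. Since $[K]$ belongs to a $\Z$-basis and is positive on the totally positive part of $\mathcal U$, the multiple is $1$. Thus $\lc_\mu[T]=[K']$. This is a dual canonical basis element of the block diagonal subgroup, so it has the stated form.

In particular, a simple column-highest module of shape $\mu$ has class $d^\mu b(L)$ for some $b\in\B$. These classes span the column-highest polynomials of weight $\mu$, by Theorem~\ref{KLR}(i). The converse now follows from the linear independence of $\B$. Rows are treated in the same way.
\end{proof}

Every minor of $Z$ is obtained from a leading principal minor by lowering operators. So it is the class of a module, which we call a \textit{minor module}. Its shape is $(1^k)$ if the minor has size $k$, and the shape of a product of minors is the sum of their shapes.

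The sign pattern now enters through the linear function
\[
p(\mu):=\sum_{k\in S}(\mu_1+\cdots+\mu_k),\qquad p(T):=p(\sh T).
\]
Thus $p(\alpha_k)$ is $1$ for $k\in S$ and $0$ otherwise. We call a module of $\cC$ admissible, strict or minimal if it is so in $\cC_\ell$ for all large $\ell$. To check this it is convenient to put
\[
\dep(T,X):=\liminf_{\ell\to\infty}\ \inf\{j:\Ext^j_{\cC_\ell}(T,X)\neq0\}\in\Z_{\geq0}\cup\{\infty\}.
\]
There are only finitely many simple $R(\beta)$-modules for each $\beta$. So the conditions on $\Ext$ in Definition~\ref{adm} say that $\dep(T,X)\geq e-p(T)$, with strict inequality for $p(T)<e$ in the strict case.

We record three rules. First, for an exact sequence $0\to X\to X^0\to X^1\to\cdots$, dimension shifting gives
\begin{equation}\label{D1}
\dep(T,X)\geq\min_j\big(j+\dep(T,X^j)\big).
\end{equation}
Second, if $K$ has weight $\mu$ for the action in question, then adjunction gives
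\begin{equation}\label{D2}
\dep(T,F_\bi K)=\infty\ \text{ if }p(T)<p(\mu),\qquad \dep(T,E_\bi K)=\infty\ \text{ if }p(T)<p(\mu^\rev).
\end{equation}
Third, by \eqref{LF}, the module $F_\ba(F_iK\circ M)$ embeds in $F_\ba F_i(K\circ M)$ with quotient $F_\ba(K\circ F_iM)$. So \eqref{D1} and induction on the length $|\bi|$ give
\begin{equation}\label{D3}
\dep(T,F_\bi K\circ M)\geq\min_{\ba,\bj}\big(|\bj|+\dep(T,F_\ba(K\circ F_\bj M))\big),
\end{equation}
where the letters of $\bi$ are distributed between $\ba$ and $\bj$. By \eqref{LE}, the same bound holds for $M\circ E_\bi K$, with the modules $E_\ba(E_\bj M\circ K)$ on the right.

\begin{lemma}\label{products}
Let $X$ be admissible of level $e$.
\begin{itemize}
\item[(i)] If $M$ is highest of weight $\nu$ for one of the actions, then $X\circ M$ is admissible of level $e+p(\nu)$. If $M$ is lowest of weight $\nu^\rev$, the same holds for $M\circ X$.
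\item[(ii)] If $X$ is strict, $M$ is column-highest, and $F_kM=0$ for all $k\in S$, then $X\circ M$ is strict.
\end{itemize}
Moreover, minor modules and highest modules of shape $\mu$ are admissible of level $p(\mu)$.
\end{lemma}
\begin{proof}
For the last assertion, note that every simple module with the same weights has shape at least $\mu$. So the condition on $\Ext$ is empty.

Let $M$ be highest. The bound on the composition factors of $X\circ M$ follows from Lemma~\ref{shape}(ii). Take a minimal injective resolution $X^\bullet$ of $X$ in one fixed $\cC_\ell$, with $\ell$ large. The term $X^j$ is a sum of injective hulls of simple modules $T'$ with $j\geq e-p(T')$. Each such hull is a summand of some $F_\bi K$ with $K$ of weight $\sh T'$. Indeed, one can take for $K$ the injective hull of the highest module in Lemma~\ref{shape}(i), since $F_\bi$ preserves injective modules.

By \eqref{D1} and \eqref{D3}, it suffices to bound $j+|\bj|$ from below whenever $\dep(T,F_\ba(K\circ F_\bj M))$ is finite. Let $|\bj|_S$ count the letters of $\bj$ whose absolute value lies in $S$. Then \eqref{D2} gives $p(T)\geq p(T')+p(\nu)-|\bj|_S$. Hence
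\[
j+|\bj|\ \geq\ e-p(T')+|\bj|_S\ \geq\ e+p(\nu)-p(T).
\]
This proves (i) for highest $M$. For lowest $M$, exchange the roles of $E$ and $F$; each letter of $\bj$ then lowers $p$ of the reversed weight by at most one.

In (ii), suppose that equality holds throughout the last display. Strictness of $X$ forces $j=0$. All letters of $\bj$ lie in $S$ and $F_\bj M\neq0$, so $\bj$ is empty. Thus $p(T)=e+p(\nu)$, as required.
\end{proof}

We now come to the main result of this section.

\begin{theorem}\label{minimal}
Let $M_-$ be a product of minor modules of side minors with sizes in $S$, and $M_+$ a product of those with sizes not in $S$. Denote their shapes by $\rho$ and $\kappa$. Let $T_0$ be a simple row-highest module of shape $\mu$. Then
\[
Y:=M_-\circ T_0\circ M_+
\]
is minimal of level $p(\xi)$, where $\xi:=\rho+\mu+\kappa$.
\end{theorem}
\begin{proof}
The module $M_-$ is column-lowest of weight $\rho^\rev$, and $E_{n-k}M_-=0$ for $k\notin S$. The module $M_+$ is column-highest of weight $\kappa$, and $F_kM_+=0$ for $k\in S$. All factors of $Y$ have shape at most $\xi$. \smallskip

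\textbf{Step 1.} \textit{$Y$ has exactly one factor of shape $\xi$.} The leading coefficient of a side minor is $\Delta_{k,c}(L)$ for $k\notin S$, and $\Delta_{k,c}(L)\Delta_{k,n-k}(U^T)$ for $k\in S$. So $\lc_\xi[Y]$ is a single element of $\B\otimes\B$, by Lemma~\ref{leading} and Theorem~\ref{basis}(ii). On the other hand, it is a sum of elements of $\B\otimes\B$, one for each factor of shape $\xi$. \smallskip

\textbf{Step 2.} \textit{$T_1:=T_0\circ M_+$ is simple of shape $\mu+\kappa$.} Use the column action to embed $T_0$ in a sum of modules $F_\bi K$ as in Lemma~\ref{shape}(iv). By \eqref{LF}, $T_1$ embeds in the sum of the $F_\bi(K\circ M_+)$, and $K\circ M_+$ is column-highest of weight $\mu+\kappa$. So the simple submodules of $T_1$ have shape $\mu+\kappa$, by Lemma~\ref{shape}(iii).

Next, use the row action to write $M_+$ as a quotient of a sum of modules $F_\bi K$, with $K$ row-highest of weight $\kappa$. By \eqref{LF}, $T_1$ is a quotient of the sum of the $F_\bi(T_0\circ K)$. So its simple quotients also have shape $\mu+\kappa$. By Step 1 with $M_-$ omitted, there is only one factor of this shape. Hence $\soc T_1$ is simple and $T_1/\soc T_1$ has no simple quotient. \smallskip

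\textbf{Step 3.} \textit{$Y$ has exactly one factor with $p=p(\xi)$.} We use only the column action in this step. Embed $T_1$ in a sum of modules $E_\bi K$ with $K$ lowest of weight $(\mu+\kappa)^\rev$. By \eqref{LE}, $Y$ embeds in the sum of the $E_\bi(M_-\circ K)$. So $\soc Y$ is the unique factor of shape $\xi$.

Let $Y'$ be the smallest submodule such that $p<p(\xi)$ on the factors of $Y/Y'$. It contains $\soc Y$, and we must prove equality. Otherwise, let $T$ be a simple quotient of $Y'/\soc Y$. Then $p(T)=p(\xi)$ and $\sh T\neq\xi$, so $\xi-\sh T$ is a non-empty sum of roots $\alpha_k$ with $k\notin S$.

Choose $\bi$ such that $F_\bi T\neq0$ is lowest of weight $(\sh T)^\rev$. The functor $F_\bi$ kills $Y/Y'$, because no factor of $Y/Y'$ has shape at least $\sh T$. Since $M_-$ is lowest, \eqref{LF} gives
\[
M_-\circ F_\bi T_1\cong F_\bi Y=F_\bi Y'\twoheadrightarrow F_\bi T.
\]
By Lemma~\ref{shape}(iii) and (iv), $F_\bi T_1$ is a quotient of a sum of modules $E_\bj K$ with $K$ of weight $(\mu+\kappa)^\rev$. Comparing weights, each $\bj$ is non-empty and consists of letters $n-k$ with $k\notin S$. These functors kill $M_-$, so $M_-\circ E_\bj K\cong E_\bj(M_-\circ K)$ by \eqref{LE}. By adjunction, such a module has no non-zero map to the lowest module $F_\bi T$. This is a contradiction. \smallskip

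\textbf{Step 4.} \textit{$Y$ is strict.} By Lemma~\ref{products}, $M_-\circ T_0$ is admissible of level $p(\rho+\mu)$, and it suffices to show that this module is strict. Use the row action to embed $M_-$ in a sum of modules $F_\bi K$ as in Lemma~\ref{shape}(iv). The two actions commute on classes, so $K$, $F_\bi K$ and the cokernel are again column-lowest of weight $\rho^\rev$. Repeating this, we resolve $M_-$ to the right by sums of modules $F_\bi K$, where each $K$ is row-highest of weight $\rho$ and column-lowest of weight $\rho^\rev$.

Let $T$ be simple with $t:=p(\rho+\mu)-p(T)>0$. By \eqref{D1} and \eqref{D3}, we need
\[
|\bj|+\dep(T,F_\ba(K\circ F_\bj T_0))>t
\]
for row functors $F_\ba,F_\bj$. If $|\bj|<t$, the depth is infinite by \eqref{D2}. Otherwise it is enough to show that $T$ is not a submodule of $F_\ba(K\circ F_\bj T_0)$. By Lemma~\ref{shape}(iii) and (iv), now for the column action, $F_\bj T_0$ embeds in a sum of modules $E_\bk K'$ with $K'$ column-lowest of weight $\mu^\rev$. By \eqref{LE}, $F_\ba(K\circ F_\bj T_0)$ embeds in the sum of the $F_\ba E_\bk(K\circ K')$. Since $K\circ K'$ is column-lowest, all simple submodules of this sum have shape $\rho+\mu\neq\sh T$.
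\end{proof}

\section{Laurent positivity for all sign patterns}\label{SLaurent}

We now translate the preceding section back into polynomials. In the coordinates \eqref{coords}, define the \textit{standard functions}
\[
x^m\prod_{i=1}^n(s_id_i)^{\omega_i}\;b(U^T),\qquad m\in\Z^{\cI},\quad\omega\in\Z^n,\quad b\in\widetilde\B.
\]
They are linearly independent, homogeneous in each row and column of $Z$, and positive on SSR$(\epsilon)$ matrices. Their span is a ring containing the entries of $D$, $U$, $\gamma$ and $L=H_\sigma(x,\gamma)$. So it contains every polynomial in $Z$. Write $s^\mu:=\prod_is_i^{\mu_i}$.

\begin{prop}\label{standard}
Let $X$ be admissible of level $p(\mu)$, where $\mu$ is a partition of the degree of $[X]$. Then $s^\mu[X]$ is a non-negative integer combination of standard functions.
\end{prop}
\begin{proof}
Write $s^\mu[X]=\sum_\varphi a_\varphi\varphi$ with all $a_\varphi\neq0$. The top minors in the first $k$ and in the last $k$ columns are $d_1\cdots d_k$ and $d_1\cdots d_k\,\Delta_{k,n-k}(U^T)$. We can therefore choose a product $\Pi$ of side minors and of such top minors so that, for each $\varphi$,
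\[
\Pi\varphi=\pm(\text{a monomial in the side minors})\cdot d^{\nu}b(U^T),
\]
where $b\in\B$ and $d^\nu b(U^T)$ is a polynomial in $Z$. By Lemma~\ref{leading} and Theorem~\ref{minimal}, $\Pi\varphi=\pm[Y_\varphi]$ with $Y_\varphi$ minimal of level $p(\xi_\varphi)$. Here $\xi_\varphi$ is the sum of $\nu$ and the shape of the monomial. The classes $[Y_\varphi]$ are distinct.

Let $\pi$ be the shape of $\Pi$. On SSR$(\epsilon)$ matrices, $\Pi$ has sign $s^\pi$ and $[Y_\varphi]$ has sign $s^{\xi_\varphi}$. Hence
\[
\Pi\,[X]=\sum_\varphi s^{\mu+\pi-\xi_\varphi}a_\varphi[Y_\varphi].
\]
All terms have the same degree, so $\mu+\pi-\xi_\varphi$ is an integer combination of the $\alpha_k$. Since $s^{\alpha_k}=\sigma_k=(-1)^{p(\alpha_k)}$, the sign in front of $a_\varphi$ is $(-1)^{p(\mu+\pi)-p(\xi_\varphi)}$. Each factor of $\Pi$ is column-highest or column-lowest. So $\Pi\,[X]$ is the class of an admissible module of level $p(\mu+\pi)$, by Lemma~\ref{products}. Now apply Lemma~\ref{signrule} in $\cC_\ell$ for large $\ell$.
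\end{proof}

The following consequence drives the proof of Theorem~\ref{A}.

\begin{theorem}\label{Hpositive}
For every $\sigma$ and every $b\in\B$, the function $b(H_\sigma(x,\gamma))$ is a non-negative integer combination of the functions $x^mb'(\gamma)$, where $m\in\Z^{\cI}$ and $b'\in\B$.
\end{theorem}
\begin{proof}
By Lemma~\ref{Hlemma}(i), it is a real combination of these functions. Substitute \eqref{coords}. By homogeneity and Theorem~\ref{basis}(iii), the $x^mb'(\gamma)$ become distinct standard functions, while $b(H_\sigma(x,\gamma))$ becomes $b(L)$. Choose $\mu$ such that $d^\mu b(L)$ is a polynomial in $Z$. By Lemmas~\ref{leading} and~\ref{products}, it is the class of an admissible module of level $p(\mu)$. Proposition~\ref{standard} completes the proof, as division by $s^\mu d^\mu$ permutes the standard functions.
\end{proof}

For example, if $n=3$ and $\sigma=(1,-1)$, then $h=H_\sigma(x,\gamma)$ has the entries
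\[
h_{21}=x_{1,1},\qquad h_{31}=x_{1,2},\qquad h_{32}=\gamma_{32}+\frac{x_{1,2}+x_{2,1}+\Delta_{2,1}(\gamma)}{x_{1,1}}.
\]

\begin{proof}[Proof of Theorem~\ref{B}]
Apply Proposition~\ref{standard} to a minor module. Since $s^{(1^k)}=\epsilon_k$, each signed minor is a non-negative integer combination of standard functions. The functions $x_{k,c}$, $s_id_i$ and $\Delta_{k,c}(U^T)$ are ratios of signed test minors. It remains to see that each $b\in\B$ is a Laurent polynomial in the $\Delta_{k,c}$ with non-negative integer coefficients. This is Theorem~\ref{Hpositive} at $\gamma=I$, since $b'(I)=0$ for $b'\neq1$ by homogeneity.
\end{proof}

\section{Convexity in spectral coordinates}\label{Sconvex}

The aim of this section is to define $\Theta$ and to prove Theorem~\ref{A}. Let $A$ be SSR$(\epsilon)$, and let $\Lambda=\diag(\lambda_1,\ldots,\lambda_n)$ be ordered as in \eqref{GKcond}. The exterior product of the first $k$ left eigenvectors of $A$ is a Perron vector of $\epsilon_k\bigwedge^kA$, so its coordinates are non-zero and of one sign. It follows that there is a unique upper unitriangular $W$ such that
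\begin{equation}\label{triang}
WAW^{-1}=h\Lambda\quad\text{with }h\in N,
\end{equation}
and that $W^T\in N_+$. Indeed, \eqref{triang} says that for each $k$ the first $k$ rows of $W$ span the same space as these eigenvectors. Put $g:=\eta(W^T)$ and $g^\Lambda:=\Lambda g\Lambda^{-1}$.

\begin{prop}\label{triples}
The map $A\mapsto(\Lambda,g,h)$ is a bijection from the SSR$(\epsilon)$ matrices onto the set of triples in which $\Sigma\Lambda$ is positive diagonal, $g,h\in N$, and
\begin{equation}\label{four}
h,\quad hg^\Lambda,\quad h^{-1}g,\quad(hg^\Lambda)^{-1}g\ \in N_+.
\end{equation}
\end{prop}
\begin{proof}
The map is injective, since $g$ determines $W$. Write $WP=gB$ with $B$ upper triangular. Then
\begin{equation}\label{WA}
WA=h\cdot\Lambda W,\qquad WAP=hg^\Lambda\cdot\Lambda B.
\end{equation}
By the Cauchy--Binet formula, $WA$ is SSR$(\epsilon)$. Hence $h,hg^\Lambda\in N_+$.

The leading $k\times k$ minor of $WP$ has sign $(-1)^{\lfloor k/2\rfloor}$. So $B=JD\widetilde W$ with $D$ positive diagonal and $\widetilde W$ upper unitriangular. The matrix
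\[
\widetilde W(PAP)\widetilde W^{-1}=(JD)^{-1}g^{-1}h\Lambda g\,(JD)
\]
is lower triangular with diagonal $\Lambda$, and $\widetilde WP=(JD)^{-1}g^{-1}W$. Thus the triple $(\Lambda,\tilde g,\tilde h)$ of the SSR$(\epsilon)$ matrix $PAP$ has $\tilde g=D^{-1}\iota(g)D$ and
\[
\tilde h=D^{-1}\iota\big((hg^\Lambda)^{-1}g\big)D,\qquad \tilde h\tilde g^\Lambda=D^{-1}\iota(h^{-1}g)D.
\]
These two matrices lie in $N_+$ by the first paragraph. This proves \eqref{four}.

Conversely, assume \eqref{four}. Then $g\in N_+$. Define $W$ by $\eta(W^T)=g$, and $A$ by \eqref{triang}. We claim that if $g=h'y$ with $h',y\in N_+$, then all $k\times k$ minors in the first $k$ columns of $W^{-1}h'$ are positive. Write $y=\eta(V^T)$ with $V^T\in N_+$. The matrix $h'V$ is TP, so $h'V=W'D'L'$ with $W'^T,L'\in N_+$ and $D'$ positive diagonal. Then $g=[h'VP]_-=[W'P]_-$, whence $W'=W$. So $W^{-1}h'=D'L'V^{-1}$, which proves the claim.

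Apply the claim to $h'=h$ and to $h'=hg^\Lambda$. By \eqref{WA}, the $k\times k$ minors in the first $k$ columns of $A$ are non-zero and of one sign, and so are those in the last $k$ columns. Next, $WA$ is SSR$(\epsilon)$, by \eqref{WA}, \eqref{ratio} and Lemma~\ref{test}. The $k\times k$ minors in the last $k$ rows of $A$ equal those of $WA$, so they have sign $\epsilon_k$. It follows that all signed test minors of $PAP$ are positive. Hence $PAP$, and with it $A$, is SSR$(\epsilon)$.

Finally, the $(k+1,k)$ entries in \eqref{four} show that $h_{k+1,k}$ and $h_{k+1,k}+(\lambda_{k+1}/\lambda_k)g_{k+1,k}$ both lie in $(0,g_{k+1,k})$. So $|\lambda_{k+1}|<|\lambda_k|$, and $(\Lambda,g,h)$ is the triple of $A$.
\end{proof}

Put $|\Lambda|:=\Sigma\Lambda$, $\gamma:=|\Lambda|g|\Lambda|^{-1}$ and $y:=\iota(h^{-1}g)$. Applying $\iota$ to the last two matrices in \eqref{four}, we can rewrite that condition as
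\[
h,\ h\Sigma\gamma\Sigma\in N_+\qquad\text{and}\qquad y,\ y(J\Sigma)\gamma(J\Sigma)\in N_+.
\]
Replacing $\Sigma$ by $J\Sigma$ changes $\sigma$ to $-\sigma$. By Lemma~\ref{Hlemma}(iii), $h=H_\sigma(x,\gamma)$ and $y=H_{-\sigma}(x',\gamma)$ for unique $x,x'\in(0,\infty)^{\cI}$. Their coordinates are minors $\Delta_{k,c}$ of the four matrices just displayed. We define
\begin{equation}\label{Theta}
\Theta(A):=\big(\log|\lambda_1|,\ldots,\log|\lambda_n|,\ \log x,\ \log x'\big)\in\R^{n}\times\R^{\cI}\times\R^{\cI}=\R^{n^2}.
\end{equation}

Conversely, any $\theta\in\R^{n^2}$ determines $|\Lambda|$, $x$ and $x'$. It thus determines a polynomial map
\begin{equation}\label{Psi}
\Psi_\theta:N\to N,\qquad \Psi_\theta(g):=H_\sigma(x,\gamma)\,\iota\big(H_{-\sigma}(x',\gamma)\big),\quad\text{where }\gamma=|\Lambda|g|\Lambda|^{-1}.
\end{equation}
By Proposition~\ref{triples} and Lemma~\ref{Hlemma}(iii), the SSR$(\epsilon)$ matrices with $\Theta(A)=\theta$ correspond bijectively to the fixed points of $\Psi_\theta$ in $N_+$.

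\begin{theorem}\label{iteration}
Let $g_0=I$ and $g_{j+1}=\Psi_\theta(g_j)$. Then $\Psi_\theta$ has a fixed point in $N_+$ if and only if the sequence $(g_j)$ is bounded. In that case the fixed point is unique. Moreover, once its first $m-1$ rows are known, row $m$ of the equation $g=\Psi_\theta(g)$ is a non-singular linear system for its $m$th row.
\end{theorem}
\begin{proof}
Put $r_k=|\lambda_{k+1}/\lambda_k|$. For $b\in\B$, the value $b(\gamma)$ is $b(g)$ times a monomial in the $r_k$ with non-negative exponents. By Theorems~\ref{basis}(i) and~\ref{Hpositive}, we therefore have finite expansions
\begin{equation}\label{linear}
b(\Psi_\theta(g))=\sum_{b'\in\B}c_{b,b'}(\theta)\,b'(g),
\end{equation}
where each $c_{b,b'}$ is a polynomial with non-negative coefficients in $r$, $x^{\pm1}$ and $(x')^{\pm1}$.

Write $g\preceq g'$ if $b(g)\leq b(g')$ for all $b\in\B$. This relation implies the entrywise one, and $\Psi_\theta$ preserves it by \eqref{linear}. We have $I\preceq g$ for all $g\in N_+$. Also $g_1\in N_+$, as both factors in \eqref{Psi} lie in $N_+$ when $\gamma=I$. Hence $g_0\preceq g_1\preceq\cdots$, and $g_j\preceq g$ for every fixed point $g\in N_+$. So the sequence is bounded if such a point exists. Conversely, if it is bounded, it converges to a fixed point $g_\infty\succeq g_1$. This point lies in $N_+$, and is entrywise the least fixed point in $N_+$.

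By Lemma~\ref{Hlemma}(ii), $\Psi_\theta$ acts on leading $m\times m$ blocks as the map \eqref{Psi} of size $m$. So the leading block of $g_\infty$ is the least fixed point in $N_+$ of that map. If the first $m-1$ rows are those of $g_\infty$, the fixed point equation is affine in row $m$. Were this system singular, a whole line of fixed points would pass through the block of $g_\infty$. Its points on both sides near this block would lie in the open set $N_+$, contradicting minimality. Uniqueness follows by induction on $m$.
\end{proof}

We can now prove the main theorem.

\begin{proof}[Proof of Theorem~\ref{A}]
The map $\Theta$ is continuous on an open subset of $\R^{n\times n}$, and is injective by Theorem~\ref{iteration}. By invariance of domain, it is a homeomorphism onto an open set. This set consists of those $\theta$ for which the sequence $g_j=g_j(\theta)$ is bounded.

By \eqref{linear} and induction, each entry $f$ of $g_j(\theta)$ is a non-negative combination of exponentials of linear forms in $\theta$. So H\"older's inequality gives
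\[
f(a\theta+(1-a)\theta')\leq f(\theta)^af(\theta')^{1-a}\qquad(0<a<1).
\]
Hence the image of $\Theta$ is convex.

The set $\Omega(\epsilon)$ is a coordinate projection of this image, so it is open and convex. The entries of $g_j$ depend on $\Lambda$ only through the $r_k$, and are non-decreasing in them. This proves (i). The matrices with a given spectrum correspond to an open convex subset of $\R^{n(n-1)}$, which proves (ii).

Finally, $A\mapsto A^T$ and $A\mapsto PAP$ are commuting involutions that preserve the sign pattern and the spectrum. By Smith's theorem, every continuous action of a finite $2$-group on a Euclidean space has a fixed point \cite[Chapter III]{Bredon}. So (iii) follows from (ii).
\end{proof}

\section{Explicit spectra and an algorithm}\label{Sexplicit}

In this last section we use symmetry and convexity to compute spectra, and then state the resulting construction as an algorithm.

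\begin{proof}[Proof of Theorem~\ref{C}]
(i) Put $q(z)=\prod_i(z-\lambda_i)$, and let $A$ be any symmetric and centrosymmetric matrix with these eigenvalues. The $(1,n)$ entry of the adjugate of $zI-A$ is
\[
\phi(z)=\det(A-zI)_{[n-1]\times[2,n]}=\sum_{K\subseteq[2,n-1]}z^{n-2-|K|}\det A_{(\{1\}\cup K)\times(K\cup\{n\})}.
\]
At $z=\lambda_i$ the adjugate equals $q'(\lambda_i)v_iv_i^T$, where $v_i$ is a unit eigenvector. Since $Pv_i=\pm v_i$, the square of the first coordinate of $v_i$ is $|\phi(\lambda_i)/q'(\lambda_i)|$. Therefore
\begin{equation}\label{inverse}
(A^{-1})_{11}=\sum_{i=1}^n\frac{|\phi(\lambda_i)|}{\lambda_i|q'(\lambda_i)|}.
\end{equation}

Suppose the list is realizable. By Theorem~\ref{A}(iii) we may take $A$ to be SSR$(\epsilon)$. Then $(A^{-1})_{11}<0$, and $\phi$ has positive coefficients. With $c:=\phi(|\lambda_n|)>0$, we get $|\phi(\lambda_n)|\leq c\leq\phi(\lambda_i)$ for $i<n$. So the right side of \eqref{inverse} is at least $c$ times the sum in \eqref{oneswitch}, and that sum is negative.

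Conversely, assume \eqref{oneswitch}. There is a symmetric and centrosymmetric tridiagonal matrix $A$ with positive off-diagonal entries and the given spectrum \cite{dBG}. For this matrix $\phi$ is a positive constant, so $(A^{-1})_{11}<0$ by \eqref{inverse}. As $\det A<0$, the submatrix $A_{[2,n]\times[2,n]}$ has positive determinant. By interlacing it has at most one non-positive eigenvalue, so it is positive definite. The same holds for $A_{[n-1]\times[n-1]}$.

Each non-zero minor of a tridiagonal matrix is a product of off-diagonal entries and contiguous principal minors. Thus all minors of $A$ of size less than $n$ are non-negative. By the Cauchy--Binet formula, $GAG$ is SSR$(\epsilon)$ for every TP matrix $G$. Letting $G\to I$, we see that the open set defined by \eqref{GKcond} and \eqref{oneswitch} lies, in logarithmic coordinates, in the closure of $\Omega(\epsilon)$. An open convex set is the interior of its closure. So Theorem~\ref{A}(i) completes the proof of (i).

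(ii) Condition \eqref{four} passes to contiguous principal submatrices. By Proposition~\ref{triples}, $(\lambda_k,\lambda_{k+1},\lambda_{k+2})$ is the spectrum of a $3\times3$ SSR matrix $A$, which we may take to be centrosymmetric. Then $A$ commutes with $P$, so the eigenvalues of the four SSR matrices $\pm A,\pm PA$ have the same moduli $a>b>c$. Multiplication by $P$ changes $\sigma$ to $-\sigma$. Hence one of these matrices has the pattern $(1,1,-1)$. For it, \eqref{oneswitch} becomes
\[
0<ab(a-b)-ac(a+c)-bc(b+c)=(a+c)\big(2ab-(a+b)(b+c)\big),
\]
which is the stated inequality.

(iii) If $\sigma$ is not constant, then \eqref{GKcond} is not sufficient, by (ii). On the other hand, any $n$ distinct positive numbers are the eigenvalues of a TP matrix $A$ \cite{BJ}, which we may take to be centrosymmetric. The matrices $\pm A,\pm PA$ then realize these moduli for the four patterns with constant $\sigma$.
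\end{proof}

The following algorithm inverts $\Theta$, using only arithmetic operations and comparisons. \smallskip

\textbf{Algorithm. SSR\_with\_spectrum$(\lambda,x,x')$} \smallskip

\textbf{Description:} Decides whether $\theta=(\log|\lambda|,\log x,\log x')$ lies in the convex set of Theorem~\ref{A}, and if so builds the corresponding matrix.

\textbf{Arguments:} A list $\lambda$ satisfying \eqref{GKcond}, and two arrays $x,x'\in(0,\infty)^{\cI}$.

\textbf{Returns:} An SSR$(\epsilon)$ matrix with spectrum $\lambda$, or the message `infeasible'. \smallskip

Step 1. Put $\Lambda=\diag(\lambda)$. Form $H_{\sigma}$ and $H_{-\sigma}$ by the recursion in the proof of Lemma~\ref{Hlemma}, and $\Psi_\theta$ by \eqref{Psi}.

Step 2. For $m=2,\ldots,n$, find row $m$ of $g\in N$ from row $m$ of the equation $g=\Psi_\theta(g)$. If one of these linear systems is singular, return `infeasible'.

Step 3. If $\Delta_{k,c}(g)\leq0$ for some $(k,c)\in\cI$, return `infeasible'.

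Step 4. Put $h=H_\sigma(x,|\Lambda|g|\Lambda|^{-1})$. By Gaussian elimination, find the upper unitriangular $W$ for which $g^{-1}WP$ is upper triangular.

Step 5. Return $W^{-1}h\Lambda W$. \smallskip

By Proposition~\ref{triples} and Theorem~\ref{iteration}, every SSR$(\epsilon)$ matrix with spectrum $\lambda$ is returned for exactly one pair $(x,x')$. By Theorem~\ref{A}, the feasible inputs form an open convex set in logarithmic coordinates.

\begin{thebibliography}{99}

\bibitem{AG} M.~Adm and J.~Garloff, \textit{Characterization, perturbation, and interval property of certain sign regular matrices}, Konstanzer Schriften in Mathematik 395, 2020.

\bibitem{Ando} T.~Ando, \textit{Totally positive matrices}, Linear Algebra Appl. 90 (1987), 165--219.

\bibitem{AB} D.~Arinkin and R.~Bezrukavnikov, \textit{Perverse coherent sheaves}, Mosc. Math. J. 10 (2010), 3--29.

\bibitem{BJ} W.W.~Barrett and C.R.~Johnson, \textit{Possible spectra of totally positive matrices}, Linear Algebra Appl. 62 (1984), 231--233.

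\bibitem{BFZ} A.~Berenstein, S.~Fomin, and A.~Zelevinsky, \textit{Parametrizations of canonical bases and totally positive matrices}, Adv. Math. 122 (1996), 49--149.

\bibitem{dBG} C.~de Boor and G.H.~Golub, \textit{The numerically stable reconstruction of a Jacobi matrix from spectral data}, Linear Algebra Appl. 21 (1978), 245--260.

\bibitem{Bredon} G.E.~Bredon, \textit{Introduction to compact transformation groups}, Academic Press, 1972.

\bibitem{Caldero} P.~Caldero, \textit{Adapted algebras for the Berenstein--Zelevinsky conjecture}, Transform. Groups 8 (2003), 37--50.

\bibitem{CY} P.N.~Choudhury and S.~Yadav, \textit{Constructing strictly sign regular matrices of all sizes and sign patterns}, arXiv:2411.14287.

\bibitem{CR} J.~Chuang and R.~Rouquier, \textit{Perverse equivalences}, preprint.

\bibitem{FG} V.~Fock and A.~Goncharov, \textit{Moduli spaces of local systems and higher Teichm\"uller theory}, Publ. Math. IH\'ES 103 (2006), 1--211.

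\bibitem{FZ} S.~Fomin and A.~Zelevinsky, \textit{Total positivity: tests and parametrizations}, Math. Intelligencer 22 (2000), 23--33.

\bibitem{GK} F.R.~Gantmacher and M.G.~Krein, \textit{Oscillation matrices and kernels and small vibrations of mechanical systems}, revised edition, AMS Chelsea, 2002.

\bibitem{GP} M.~Gasca and J.M.~Pe\~na, \textit{Total positivity and Neville elimination}, Linear Algebra Appl. 165 (1992), 25--44.

\bibitem{HL} D.~Hernandez and B.~Leclerc, \textit{Cluster algebras and quantum affine algebras}, Duke Math. J. 154 (2010), 265--341.

\bibitem{Holtz} O.~Holtz, \textit{The inverse eigenvalue problem for symmetric anti-bidiagonal matrices}, Linear Algebra Appl. 408 (2005), 268--274.

\bibitem{JLL} C.R.~Johnson, T.J.~Laffey, and R.~Loewy, \textit{The real and the symmetric nonnegative inverse eigenvalue problems are different}, Proc. Amer. Math. Soc. 124 (1996), 3647--3651.

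\bibitem{KK} S.-J.~Kang and M.~Kashiwara, \textit{Categorification of highest weight modules via Khovanov--Lauda--Rouquier algebras}, Invent. Math. 190 (2012), 699--742; arXiv:1102.4677.

\bibitem{Karlin} S.~Karlin, \textit{Total positivity, Vol.~I}, Stanford University Press, 1968.

\bibitem{Kashiwara} M.~Kashiwara, \textit{Biadjointness in cyclotomic Khovanov--Lauda--Rouquier algebras}, Publ. Res. Inst. Math. Sci. 48 (2012), 501--524; arXiv:1111.5898.

\bibitem{KL} M.~Khovanov and A.D.~Lauda, \textit{A diagrammatic approach to categorification of quantum groups I}, Represent. Theory 13 (2009), 309--347.

\bibitem{Kimura} Y.~Kimura, \textit{Quantum unipotent subgroup and dual canonical basis}, Kyoto J. Math. 52 (2012), 277--331; arXiv:1010.4242.

\bibitem{KO} Y.~Kimura and H.~Oya, \textit{Twist automorphisms on quantum unipotent cells and dual canonical bases}, Int. Math. Res. Not. (2021), 6772--6847; arXiv:1701.02268.

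\bibitem{Kingman} J.F.C.~Kingman, \textit{A convexity property of positive matrices}, Quart. J. Math. Oxford 12 (1961), 283--284.

\bibitem{KD} P.~Koev and F.~Dopico, \textit{Accurate eigenvalues of certain sign regular matrices}, Linear Algebra Appl. 424 (2007), 435--447.

\bibitem{LuBook} G.~Lusztig, \textit{Introduction to quantum groups}, Birkh\"auser, 1993.

\bibitem{LuTP} G.~Lusztig, \textit{Total positivity in reductive groups}, in: Lie theory and geometry, Progr. Math. 123, Birkh\"auser, 1994, 531--568.

\bibitem{Rouquier} R.~Rouquier, \textit{Quiver Hecke algebras and 2-Lie algebras}, Algebra Colloq. 19 (2012), 359--410.

\bibitem{VV} M.~Varagnolo and E.~Vasserot, \textit{Canonical bases and KLR-algebras}, J. Reine Angew. Math. 659 (2011), 67--100.

\end{thebibliography}
\end{document}
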